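\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\sm}{\setminus}
\newcommand{\tw}{\mathrm{tw}}

\begin{document}
\title{Treewidth computation and graph search with restarts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Fomin and Villanger proved that the treewidth of an $n$-vertex graph can be
computed in time $\cO(1.7549^n)$. We give a short proof of this theorem that
starts from the definition of a tree decomposition and needs no
triangulations, minimal separators or potential maximal cliques. Its main
tool is a graph search that accepts or rejects one vertex at a time and
restarts whenever it gets stuck. The same search gives their bound
$\binom{b+f}{b}$ for connected sets, and algorithms that
\begin{itemize}
\item list the minimal separators in time $\cO(1.6181^n)$ and the potential
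maximal cliques in time $\cO(1.7549^n)$;
\item test whether the treewidth is at most $k$ in time
$\cO(n^5(\frac{2n+k+1}{3})^{k+1})$;
\item compute the treewidth in polynomial space and time $\cO(2.5616^n)$.
\end{itemize}
The last bound improves on their $\cO(2.6151^n)$.
\end{abstract}

\section{Introduction}
Many \emph{exact algorithms} for hard problems run through a list of
candidate objects, and the real work lies in showing that the list is short.
Treewidth~\cite{RS86} is a good example. Computing it is NP-hard, and
Arnborg, Corneil and Proskurowski~\cite{ACP87} showed how to test for
treewidth at most $k$ in time $\cO(n^{k+2})$. Bouchitt\'e and
Todinca~\cite{BT01,BT02} later found that the potential maximal cliques of a
graph suffice as candidate bags. Bounds on their number led to algorithms with
running times $\cO(1.9601^n)$~\cite{FKT04} and
$\cO(1.8899^n)$~\cite{FKTV08,V06}. Fomin and Villanger~\cite{FV08} reached
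$\cO(1.7549^n)$ by showing that a vertex lies in at most $\binom{b+f}{b}$
connected sets with $b+1$ vertices and $f$ neighbors, an inequality closely
related to a theorem of Bollob\'as~\cite{B65}. They also lowered the time
needed in polynomial space from $\cO(2.9512^n)$~\cite{BFKKT06} to
$\cO(2.6151^n)$.

Counting connected sets is the easy part of their proof. The way from there to
treewidth passes through active separators and nice potential maximal cliques,
a structure theorem for the latter~\cite{V06}, a vertex-by-vertex reduction to
the nice case~\cite{BT02}, an algorithm listing minimal
separators~\cite{BBC00}, and the dynamic programming of~\cite{BT01,FKT04}.
Parts of this route have since been shortened. Gaspers and
Mackenzie~\cite{GM15} gave a simpler proof of the bound on minimal separators.
The work closest to ours is a later paper of Fomin and Villanger~\cite{FV10},
which avoids nice potential maximal cliques and, with a finer analysis,
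obtains $\cO(1.734601^n)$. Its structural argument treats the edges inside a
potential maximal clique separately, passes to a reduced graph, and splits
into cases by the number of components. To compute treewidth it still relies
on the theory of Bouchitt\'e and Todinca.

\medskip\noindent\textbf{Our results.}
We prove the $\cO(1.7549^n)$ bound for treewidth (Theorem~\ref{th:tw}) without
any of this machinery. The proof consists of the standard recurrence for
treewidth and four short lemmas, all proved here. Call a connected set $C$
heavy if it has more than twice as many vertices as lie outside $C$ and its
neighborhood. Some bag of an optimal decomposition meets all heavy connected
sets, and we shrink it to a minimal set $\Omega$ that still does. The
components of $G-\Omega$ are not heavy, and connected sets that are not heavy
are few enough to tabulate. By minimality, any union of components covering
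more than a third of $G-\Omega$ is adjacent to all of $\Omega$. A graph search
can therefore discover $\Omega$ and stop early. The search restarts at the
first unexamined vertex whenever it is stuck, so the components it explores
need not be joined into one connected set. This removes the case analysis of
the earlier proofs.

The remaining bounds announced in~\cite{FV08} follow from the same search in a
few lines each. For polynomial space we get $\cO(2.5616^n)$; the best earlier
bound we know of is $\cO(2.6151^n)$, see~\cite{KPV22}. We do not reprove the
sharper constant $1.734601$ of~\cite{FV10}.

Several ingredients are borrowed. Encoding a connected set by a word of
decisions goes back to the counting of lattice animals~\cite{E61}, and this
branching is used in~\cite{GM15,K26}. The sets $C_v$ defined below and the
ratio $2/3$ come from~\cite{V06,FV08}. The recurrence for treewidth is
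essentially that of~\cite{ACP87,BFKKT06}, and the argument that one bag meets
all heavy sets is the usual one for brambles~\cite{ST93}. Our contribution is
the use of restarts (Lemma~\ref{le:restart}) and their combination with the
minimal choice of $\Omega$ (Lemma~\ref{le:center}).

Section~\ref{sec:prelim} fixes notation and recalls the recurrence.
Section~\ref{sec:search} introduces the search, and Section~\ref{sec:bounds}
applies it to minimal separators and potential maximal cliques. The three
treewidth algorithms, which do not depend on Section~\ref{sec:bounds}, are
given in Sections~\ref{sec:exp}, \ref{sec:k} and~\ref{sec:poly}.

\section{Preliminaries}\label{sec:prelim}
Throughout, $G=(V,E)$ is a simple graph with $n\geq1$ vertices, and $\cO^*$
hides factors polynomial in $n$. For $B\subseteq V$ we write $N(B)$ for the
set of vertices outside $B$ with a neighbor in $B$, and $N[B]=B\cup N(B)$. A
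nonempty set is \emph{connected} if it induces a connected subgraph.
Components are identified with their vertex sets.

Let $\Omega\subseteq V$. A component $C$ of $G-\Omega$ is \emph{full} if
$N(C)=\Omega$. For $v\in\Omega$, let $C_v$ be the component of
$G-(\Omega\sm\{v\})$ containing $v$. It consists of $v$ and the components of
$G-\Omega$ adjacent to $v$.

For $\lambda\in\{1,2\}$, a set $B$ is \emph{$\lambda$-light} if
\[
|B|\leq\lambda\,|V\sm N[B]|,
\]
and \emph{$\lambda$-heavy} otherwise. Subsets of a $\lambda$-light set are
$\lambda$-light.

\medskip\noindent\textbf{Minimal separators and potential maximal cliques.}
A \emph{minimal separator} is a set that, for some two vertices outside it, is
inclusion-minimal among the sets separating them. A \emph{potential maximal
clique} is a maximal clique of some edge-minimal chordal supergraph of $G$ on
$V$. The next two characterizations can be tested in polynomial time. They are
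used only in Section~\ref{sec:bounds}.

\begin{proposition}[Folklore]\label{pr:sep}
A set $S$ is a minimal separator if and only if $G-S$ has at least two full
components.
\end{proposition}

\begin{proposition}[\cite{BT01}]\label{pr:pmc}
A nonempty set $\Omega$ is a potential maximal clique if and only if
$G-\Omega$ has no full component and every two nonadjacent vertices of
$\Omega$ have neighbors in a common component of $G-\Omega$.
\end{proposition}

\noindent\textbf{Treewidth.}
A \emph{tree decomposition} of $G$ assigns a \emph{bag} $\chi_i\subseteq V$ to
each node $i$ of a tree, so that every edge of $G$ lies inside a bag and the
nodes whose bags contain a given vertex form a nonempty subtree. Its
\emph{width} is $\max_i|\chi_i|-1$. The least possible width is the
\emph{treewidth} $\tw(G)$, and a decomposition attaining it is \emph{optimal}.
The nodes whose bags meet a given connected set again form a subtree. Pairwise
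intersecting subtrees have a common node: root the tree and take the deepest
of their top nodes.

For a connected set $C$ and an arbitrary set $\Omega$, define
\begin{align}
w(C)&=\max\Bigl\{|N(C)|,\ \min_{v\in C}\ \max_{D}\,w(D)\Bigr\},\label{eq:w}\\
W(\Omega)&=\max\Bigl\{|\Omega|-1,\ \max_{D}\,w(D)\Bigr\}.\label{eq:W}
\end{align}
Here $D$ ranges over the components of $G[C\sm\{v\}]$ in~(\ref{eq:w}) and over
those of $G-\Omega$ in~(\ref{eq:W}). An empty maximum is $0$.

\begin{proposition}[cf.~\cite{ACP87,BFKKT06}]\label{pr:rec}
For every $\Omega\subseteq V$ we have $\tw(G)\leq W(\Omega)$. Equality holds
if $\Omega$ is contained in a bag of an optimal tree decomposition.
\end{proposition}
\begin{proof}
By induction on $|C|$, the graph $G[N[C]]$ has a decomposition of width at
most $w(C)$ in which some bag contains $N(C)$. Indeed, take the best $v$
in~(\ref{eq:w}) and create the bag $N(C)\cup\{v\}$. Attach to it the
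decomposition of each $G[N[D]]$ by its bag containing $N(D)$, which is a
subset of $N(C)\cup\{v\}$. The same construction with the bag $\Omega$ gives
$\tw(G)\leq W(\Omega)$.

Now fix a decomposition of width $k$. For the second claim it suffices to
show, by induction on $|C|$, that $w(C)\leq k$ whenever $N(C)$ lies in a bag
$\chi_i$. In the subtree of nodes whose bags meet $C$, let $j$ be the node
closest to $i$, and pick $v\in C\cap\chi_j$. Each vertex of $N(C)$ occurs both
at $i$ and somewhere in this subtree, hence also at $j$. Thus
$N(C)\cup\{v\}\subseteq\chi_j$. So $|N(C)|\leq k$, and the induction
hypothesis applies to every component of $G[C\sm\{v\}]$.
\qed\end{proof}

\section{Combinatorial lemmas}\label{sec:search}
Fix a linear order on $V$. The \emph{search from $s\in V$} examines the
vertices one at a time and either \emph{accepts} or \emph{rejects} each. Let
$A$, $X$ and $R$ be the current sets of accepted, rejected and unexamined
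vertices. The first vertex examined is $s$. After that, the next one is
\begin{itemize}
\item the least vertex of $N(A)\cap R$, if this set is nonempty;
\item the least vertex of $R$ otherwise (a \emph{restart}).
\end{itemize}
A \emph{state} is a triple $(s,A,X)$ that can arise after zero or more steps.
It is determined by $s$ and the word of decisions taken, so the states form
$n$ complete binary trees of depth $n$. A state is \emph{$\lambda$-light} if
$|A|\leq\lambda|R|$. The parent of a $\lambda$-light state is $\lambda$-light,
so a depth-first traversal lists these states in polynomial time per state.

The search is \emph{guided by $\Omega$} if it rejects exactly the vertices of
$\Omega$. Once such a search enters a component of $G-\Omega$, it accepts the
whole component and examines all its neighbors before it examines anything
else. We then say that the component is \emph{finished}. At each such moment,
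$A$ is the union of the finished components and
\begin{equation}\label{eq:finish}
N(A)\subseteq X\subseteq\Omega .
\end{equation}

\begin{lemma}\label{le:conn}
If $B$ is connected and $s\in B$, then $(s,B,N(B))$ is a state, and it is
$\lambda$-light exactly when $B$ is. Moreover, at most $\binom{b+f}{b}$
connected sets $B\ni s$ satisfy $|B|=b+1$ and $|N(B)|\leq f$.
\end{lemma}
\begin{proof}
Guide the search from $s$ by $N(B)$. The first component to be finished is
$B$, and at that moment $X=N(B)$ and $R=V\sm N[B]$. For the second claim,
write down the decisions taken after accepting $s$, and append rejections
until there are $f$ of them. This word has $b$ acceptances and $f$ rejections,
and replaying it until $N(A)\cap R=\emptyset$ recovers $B$.
\qed\end{proof}

\begin{lemma}\label{le:count}
For every real $x>1$,
\begin{equation}\label{eq:weight}
\sum_{\text{all states}}(x-1)^{|A|}\,x^{|R|}=n(n+1)\,x^n .
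\end{equation}
Consequently, the number of $1$-light states is $\cO^*(1.61804^n)$ and the
number of $2$-light states is $\cO^*(1.75488^n)$.
\end{lemma}
\begin{proof}
Call the summand the weight of the state. A root has weight $x^n$, and the two
children of a state receive the fractions $(x-1)/x$ and $1/x$ of its weight.
So each level of each tree has total weight $x^n$, which
gives~(\ref{eq:weight}). If $x\leq2$ and $(x-1)^\lambda x\geq1$, then every
$\lambda$-light state has weight at least $((x-1)^\lambda x)^{|R|}\geq1$.
These conditions hold for $\lambda=1$, $x=1.61804$ and for $\lambda=2$,
$x=1.75488$.
\qed\end{proof}

The next lemma is the key step of the paper.

\begin{lemma}[Restart Lemma]\label{le:restart}
Let $\Omega\subseteq V$. Suppose that
\begin{itemize}
\item[$(i)$] every full component of $G-\Omega$ is $2$-light, and
\item[$(ii)$] $C_v$ is $2$-heavy for every $v\in\Omega$.
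\end{itemize}
Then some $2$-light state has $X=\Omega$.
\end{lemma}
\begin{proof}
Let $m=n-|\Omega|$. If $m=0$, reject every vertex. Assume now that $m>0$.

Every union $U$ of components of $G-\Omega$ with $|U|>m/3$ satisfies
$N(U)=\Omega$. Indeed, if $v\in\Omega\sm N(U)$, then $U$ avoids $N[C_v]$, and
so
\[
|C_v|\leq m+1-|U|\leq 2|U|\leq 2\,|V\sm N[C_v]|,
\]
contrary to $(ii)$.

Start the search in a largest component $D$ of $G-\Omega$ and guide it by
$\Omega$. Stop the first time that a component is finished and $|A|>m/3$. Then
$N(A)=\Omega$, so $X=\Omega$ by~(\ref{eq:finish}). If $|D|>m/3$, then $A=D$ is
full, and the state is $2$-light by $(i)$. Otherwise the last component added
at most $m/3$ vertices to at most $m/3$ earlier ones. Hence $|A|\leq2m/3$ and
$|R|=m-|A|\geq m/3$, and the state is again $2$-light.
\qed\end{proof}

\section{Combinatorial bounds}\label{sec:bounds}
Both proofs in this section produce a list of candidates. We test each
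candidate with Proposition~\ref{pr:sep} or~\ref{pr:pmc} and remove repetitions
by sorting. Here and later, polynomial factors are absorbed by rounding up the
base of the exponential.

\subsection{Minimal separators}
\begin{theorem}\label{th:sep}
An $n$-vertex graph has $\cO(1.6181^n)$ minimal separators, and they can be
listed in time $\cO(1.6181^n)$.
\end{theorem}
\begin{proof}
Let $S$ be a minimal separator, and let $C$ and $C'$ be distinct full
components of $G-S$ with $|C|\leq|C'|$. Since $C'$ avoids $N[C]$, the set $C$
is $1$-light. By Lemma~\ref{le:conn}, $S=N(C)$ is the rejected set of a
$1$-light state. Apply Lemma~\ref{le:count}.
\qed\end{proof}

\subsection{Potential maximal cliques}
\begin{theorem}\label{th:pmc}
An $n$-vertex graph has $\cO(1.7549^n)$ potential maximal cliques, and they
can be listed in time $\cO(1.7549^n)$.
\end{theorem}
\begin{proof}
Let $\Omega$ be a potential maximal clique. By Proposition~\ref{pr:pmc},
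$G-\Omega$ has no full component, and $N(C_v)=\Omega\sm\{v\}$ for all
$v\in\Omega$. If some $C_v$ is $2$-light, then $(v,C_v,\Omega\sm\{v\})$ is a
$2$-light state by Lemma~\ref{le:conn}. If none is, the Restart Lemma applies.
In both cases $\Omega$ equals $X$ or $X\cup\{s\}$ for a $2$-light state
$(s,A,X)$. Apply Lemma~\ref{le:count}.
\qed\end{proof}

\section{Treewidth in exponential space}\label{sec:exp}
We first show that an optimal decomposition supplies a set to which the
Restart Lemma applies. Two sets $B$ and $B'$ \emph{touch} if they intersect or
are joined by an edge. Any two $\lambda$-heavy sets touch, since otherwise
\[
|B|>|V\sm N[B]|\geq|B'|>|V\sm N[B']|\geq|B| .
\]

\begin{lemma}\label{le:center}
For each $\lambda\in\{1,2\}$ there is a set $\Omega$ with $W(\Omega)=\tw(G)$
such that every component of $G-\Omega$ is $\lambda$-light and $C_v$ is
$\lambda$-heavy for every $v\in\Omega$.
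\end{lemma}
\begin{proof}
In an optimal decomposition, each $\lambda$-heavy connected set determines the
subtree of nodes whose bags meet it. These sets touch pairwise, so the
subtrees intersect pairwise, and one bag meets all the sets. Deleting this bag
from $G$ leaves only $\lambda$-light components. Let $\Omega$ be an
inclusion-minimal subset of the bag with the same property. By
Proposition~\ref{pr:rec}, $W(\Omega)=\tw(G)$. For $v\in\Omega$, minimality
gives a $\lambda$-heavy component of $G-(\Omega\sm\{v\})$. It must be $C_v$,
because all the others are components of $G-\Omega$.
\qed\end{proof}

\begin{theorem}\label{th:tw}
The treewidth of an $n$-vertex graph, together with an optimal tree
decomposition, can be found in time $\cO(1.7549^n)$.
\end{theorem}
\begin{proof}
The algorithm has three steps.
\begin{enumerate}
\item List the $2$-light states.
\item For each listed state in which $A$ is connected and $X=N(A)$, in order
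of increasing $|A|$, compute $w(A)$ by~(\ref{eq:w}) and store it.
\item Return the minimum of $W(X)$ over the listed states for which all
components of $G-X$ are $2$-light.
\end{enumerate}
By Lemma~\ref{le:conn}, Step~2 treats exactly the $2$-light connected sets.
Their subsets are $2$-light, so every value needed in Steps~2 and~3 is
available. Each state costs polynomial time, and Lemma~\ref{le:count} gives
the time bound.

By Proposition~\ref{pr:rec}, the answer is at least $\tw(G)$. By the Restart
Lemma, the set $\Omega$ of Lemma~\ref{le:center} with $\lambda=2$ occurs as
$X$ in Step~3, so the answer equals $\tw(G)$. The construction in the proof of
Proposition~\ref{pr:rec} turns the table into a decomposition.
\qed\end{proof}

\section{Testing for treewidth at most $k$}\label{sec:k}
When only small widths matter, the search can be cut off after a few
rejections.

\begin{theorem}\label{th:k}
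Let $0\leq k<n$ and $M=(2n+k+1)/3$. One can either find an optimal tree
decomposition of $G$ or conclude that $\tw(G)>k$ in time
\[
\cO\Bigl(n^5\sum_{f=0}^{k+1}\binom{\lfloor M\rfloor}{f}\Bigr).
\]
This is always $\cO(n^5M^{k+1})$, and it is
$\cO\bigl((k+1)n^5\binom{\lfloor M\rfloor}{k+1}\bigr)$ when $k+1\leq2n/5$.
\end{theorem}
\begin{proof}
Run the algorithm of Theorem~\ref{th:tw} on the $2$-light states with
$|X|\leq k+1$ only, and read missing table entries as $\infty$. No value is
underestimated. Since $|N(C)|\leq w(C)$, induction on $|C|$ shows that every
$2$-light connected set with $w(C)\leq k$ gets its correct value. If
$\tw(G)\leq k$, then the set $\Omega$ of Lemma~\ref{le:center} has at most
$k+1$ vertices, and $w(C)\leq k$ for all components $C$ of $G-\Omega$. So the
answer is $\tw(G)$ in this case, and it exceeds $k$ otherwise.

A listed state satisfies $3(|A|+|X|)\leq2n+|X|\leq3M$. Its word therefore has
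length at most $\lfloor M\rfloor\leq n$ and contains at most $k+1$ rejections.
There are $\cO(n^2\sum_{f\leq k+1}\binom{\lfloor M\rfloor}{f})$ such states,
and with the table kept in a trie each costs $\cO(n^3)$ time. The sum is at
most $1+M^{k+1}$, since a nonempty set of size at most $k+1$ is the set of
entries of a $(k+1)$-tuple. If $k+1\leq2n/5$, then
$2(k+1)\leq\lfloor M\rfloor$, and the last term of the sum is the largest.
\qed\end{proof}

In~\cite{FV08} (arXiv version) the bound with a single binomial coefficient is
stated for all $k$. Some restriction is needed unless
$\mathrm{P}=\mathrm{NP}$, because that coefficient equals $1$ for $k=n-1$.

\section{Treewidth in polynomial space}\label{sec:poly}
Without a table, each value $w(C)$ has to be computed from scratch. As
in~\cite{FV08}, this is done by the divide and conquer method of Bodlaender et
al.~\cite{BFKKT06}, which goes back to Gurevich and Shelah~\cite{GS87}. We
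include the argument in our notation.

\begin{proposition}[cf.~\cite{BFKKT06}]\label{pr:dc}
For a connected set $C$, the value $w(C)$ can be computed in time
$\cO^*(4^{|C|})$ and polynomial space.
\end{proposition}
\begin{proof}
In an ordering of $C$, let the cost of $v$ be $|N(K)|$, where $K$ is the
component containing $v$ in the subgraph induced by $v$ and its predecessors.
The last vertex $v$ costs $|N(C)|$, and the components of $G[C\sm\{v\}]$ do
not affect each other. By~(\ref{eq:w}) and induction, $w(C)$ is the minimum,
over all orderings, of the largest cost.

The cost of a vertex depends on the set of its predecessors but not on their
order. To order a set $S$ optimally after a given set $L$, we therefore try
every choice $S'$ of its first $\lfloor|S|/2\rfloor$ vertices. We recursively
order $S'$ after $L$, and $S\sm S'$ after $L\cup S'$. For $|S|=c\geq2$ the
time satisfies
$T(c)\leq2^c\bigl(T(\lfloor c/2\rfloor)+T(\lceil c/2\rceil)+n^{\cO(1)}\bigr)$,
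whence $T(c)=\cO^*(4^c)$.
\qed\end{proof}

\begin{theorem}\label{th:poly}
There is a polynomial space algorithm that finds the treewidth of an
$n$-vertex graph in time $\cO(2.5616^n)$.
\end{theorem}
\begin{proof}
Traverse all states $(s,A,X)$. For $Y=X$ and for $Y=X\cup\{s\}$, check whether
every component of $G-Y$ has at most $\min(|A|,|R|)$ vertices. If so, compute
$W(Y)$ by Proposition~\ref{pr:dc}. Return the least value found.

For $x=2.56156$ we have $x-1\geq1$ and $(x-1)x\geq4$, so
\[
4^{\min(|A|,|R|)}\leq(x-1)^{|A|}x^{|R|}.
\]
By~(\ref{eq:weight}), the total time is $\cO^*(x^n)$.

By Proposition~\ref{pr:rec}, it remains to show that the set $\Omega$ of
Lemma~\ref{le:center} with $\lambda=1$ passes the check for some state. Let
$D$ be a largest component of $G-\Omega$, or $D=\emptyset$ if $\Omega=V$. If
$N(D)=\Omega$, take a state $(s,D,\Omega)$ from Lemma~\ref{le:conn}. Here
$|D|=|A|\leq|R|$, because $D$ is $1$-light.

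Otherwise choose $v\in\Omega\sm N(D)$. For every other $u\in\Omega$, the
$1$-heavy sets $C_u$ and $C_v$ touch. So $u$ and $v$ are adjacent or have
neighbors in a common component of $G-\Omega$. Hence $N(C_v)=\Omega\sm\{v\}$,
and we take the state $(v,C_v,\Omega\sm\{v\})$. Since $D$ avoids $N[C_v]$ and
$C_v$ is $1$-heavy, we get $|D|\leq|R|<|A|$.
\qed\end{proof}

\end{document}
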